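\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^2}
\newcommand{\cpbar}{\overline{\mathbb{C}\mathrm{P}}{}^2}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Dehn surgeries with a prescribed negative-definite threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive surgeries on a knot $K$ that bound negative-definite four-manifolds form a ray, whose endpoint $m(K)$ was introduced by Owens and Strle. We show that every nonnegative rational number is $m(K)$ for some knot. Correction terms give no information about our examples, and the sharp lower bound comes from instantons. For every knot, we also characterise the slopes above $m(K)$ in terms of fundamental groups.
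\end{abstract}

\maketitle

\section{Introduction}

A positive Dehn surgery on a knot in $S^3$ always bounds a smooth positive-definite four-manifold. It need not bound a negative-definite one: Donaldson's theorem \cite{d1} rules this out for $+1$ surgery on the right-handed trefoil. Owens and Strle \cite{os} showed that if one positive surgery bounds a negative-definite manifold, then every larger surgery does too. They proved that the threshold
$$m(K)=\inf\{r\in\qq_{>0}\mid S^3_r(K)\text{ bounds a negative-definite four-manifold}\}$$
is finite and is a concordance invariant. No restriction is placed here on the fundamental group or the homology of the four-manifold.

Owens and Strle computed $m$ for torus knots. The nonzero values are rational and at least $4$, and only finitely many lie below any given bound. To our knowledge, all positive values computed so far rest on the diagonalisation theorem or on Heegaard Floer correction terms. Our main result is that these values give a misleading picture of $m$: subject to the monotonicity above, the surgeries on a knot can begin to bound at any rational slope.

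\begin{maintheorem}\label{thm:main}
For every rational number $r>0$ there is a knot $K_r\subset S^3$ with the following properties.\\
(a) For rational $s>0$, the manifold $S^3_s(K_r)$ bounds a negative-definite four-manifold if and only if $s\ge r$. In particular $m(K_r)=r$.\\
(b) The manifold $S^3_r(K_r)$ bounds a negative-definite four-manifold with $H_1=0$. If $r=1/n$ it bounds an integral homology ball.\\
(c) We have $\nu^+(K_r)=0$. Hence every positive surgery on $K_r$ has the same correction terms as the corresponding surgery on the unknot.
\end{maintheorem}

Since the unknot has $m=0$, the image of $m$ contains $\qq_{\ge0}$.

For a torus knot, the threshold is recognised homologically: above it there are negative-definite fillings over which all spin$^c$ structures extend, and at it there are none \cite[Theorems 1 and 2]{os}. Part (b) shows that this fails for other knots. The correct general statement, proved in Section \ref{sec:cob}, uses $\pi_1$.

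\begin{maintheorem}\label{thm:pi1}
Let $K$ be a knot and let $r>0$ be rational. Then $r>m(K)$ if and only if $S^3_r(K)$ bounds a negative-definite four-manifold $W$ for which the map $\pi_1(S^3_r(K))\to\pi_1(W)$ is trivial.
\end{maintheorem}

The \emph{slicing degree} of $K$ is the least $k\ge0$ such that the trace of $k$-surgery on $K$ embeds in a connected sum of copies of $\cp$ \cite{nak,qin}. Qin \cite{qin} gave examples realising the values $1,2,3$, the squares, and the multiples of $4$.

\begin{maincor}\label{cor}
(a) For each $n\ge1$ there is a knot whose $1/n$ surgery bounds an integral homology ball, but bounds no simply connected negative-definite manifold, and in particular no contractible one.\\
(b) Every nonnegative integer is the slicing degree of a knot.
\end{maincor}

The knots are built in Section \ref{sec:knots}. Let $r=p/q$ and $n=pq$. We start with a large positive torus knot $C$, and add a summand that cancels just enough of $C$ to make $1/n$ surgery bound a homology ball. The knot $K_r$ is the $(p,-1)$ cable of the sum. If some surgery on $K_r$ with slope in $(0,r)$ bounded a negative-definite manifold, we would obtain a cobordism from $S^3_{1/n}(C)$ to a surgery on a cable of $C$, in which the fundamental group of the latter dies.

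Section \ref{sec:inst} excludes such a cobordism. The method is that of Fintushel and Stern \cite{fs1,fs2} and Furuta \cite{fur}, in the cylindrical-end form due to Hedden and Kirk \cite{hk}. For $p=1$ the obstruction is known: it goes back to Taubes \cite{taubes} and \cite{fs2}, and in the generality we need it follows from Daemi's work \cite{daemi}; see also \cite{nst}. For $p>1$ the moduli space has an additional Seifert fibred end with a nontrivial flat limit. We show that this end changes neither the dimension nor the compactness of the moduli space, once $C$ is large. Instantons have been used before to bound clasp numbers and slicing degrees from below \cite{ds,qin}.

Theorem \ref{thm:main} realises every closed ray with a positive rational endpoint. We do not decide whether $m(K)$ can be irrational, or whether a rational threshold can fail to be attained.

\section{Surgery cobordisms}\label{sec:cob}

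All manifolds are smooth, compact and oriented. A cobordism from $Y_0$ to $Y_1$ has boundary $-Y_0\sqcup Y_1$. A four-manifold bounded by rational homology spheres is \emph{negative-definite} if $b_2^+=0$. By surgery on loops we may arrange that $b_1=0$ without changing the intersection form.

Expand a rational number $r>0$ as a negative continued fraction $[a_1,\dots,a_k]^-$, with $a_1\ge1$ and $a_i\ge2$ for $i>1$. Let $X_r(K)$ be obtained from $B^4$ by attaching two-handles along $K$, with framing $a_1$, and along a chain of unknots with framings $a_2,\dots,a_k$, the first of which is a meridian of $K$. This manifold is positive-definite with boundary $S^3_r(K)$ \cite[Section 2]{os}.

The meridian $\gamma$ of the last component is isotopic to the core of the surgery solid torus. Attaching a $t$-framed handle along $\gamma$ gives a cobordism $Z_t$ from $S^3_r(K)$ to $S^3_{s(t)}(K)$, where $s(t)=[a_1,\dots,a_k,t]^-$.

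\begin{lemma}\label{lem:Z}
The cobordism $Z_t$ is simply connected, and $s(t)\to r$ as $|t|\to\infty$. For large $|t|$ the following are equivalent: $t>0$; $s(t)<r$; $-Z_t$ is negative-definite.
\end{lemma}

\begin{proof}
The group $\pi_1(Z_t)$ is the quotient of the knot group by the normal closure of the peripheral subgroup, so it is trivial. The number $s(t)$ is obtained from $r$ by replacing $a_k$ with $a_k-1/t$, and the continued fraction is an increasing function of its last entry near $a_k$. Finally, $H_2(Z_t;\qq)$ has a generator of square $t-1/[a_k,\dots,a_1]^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Suppose $r>m(K)$, and choose a large $t$ with $m(K)<s(t)<r$. By \cite[Theorem 1(b)]{os}, $S^3_{s(t)}(K)$ bounds a negative-definite manifold. Its union with $-Z_t$ is the required $W$.

Conversely, given $W$, the curve $\gamma$ bounds an immersed disk in it. Blowing up the double points gives an embedded disk $\Delta$ in a negative-definite manifold $W'=W\#j\cpbar$. The exterior $W''$ of $\Delta$ has boundary $S^3_{s(t)}(K)$ for some integer $t$, and $W'=W''\cup(-Z_t)$. Each further blow-up at a point of $\Delta$ changes $t$ by one, always in the same direction. So we may take $|t|$ large, and then $s(t)>0$. Both $W''$ and $-Z_t$ are negative-definite, since they lie in $W'$. Hence $m(K)\le s(t)<r$.
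\end{proof}

A positive crossing of a link component with itself can be made negative by $(-1)$-surgery on a \emph{crossing circle}. This is the boundary of a small disk meeting that component twice, with opposite signs, and missing the other components. Crossing circles have linking number zero with every component and with one another. The change therefore preserves all framings and linking numbers.

From now on $p$ and $q$ are coprime positive integers, $r=p/q$ and $n=pq$. Let $L$ be the lens space given by $r$ surgery on the unknot. Let $\mu,\lambda$ be the meridian and longitude of $S^1\times D^2$, and let $Q\subset S^1\times D^2$ be the $(p,-1)$ cable of the core, with winding number $p$. Define
\begin{align*}
N&=\text{the result of $r$ surgery on $Q$},\\
N_0&=\text{the result of $1/n$ surgery on the core}.
\end{align*}
Thus $N_0$ is a solid torus with meridian $\mu+n\lambda$. If a knot $K$ has exterior $M_K$ and $(p,-1)$ cable $K_{p,-1}$, then
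$$S^3_r(K_{p,-1})=M_K\cup N,\qquad S^3_{1/n}(K)=M_K\cup N_0.$$

\begin{lemma}\label{lem:N}
(a) The manifold $N$ is obtained from $N_0\#L$, relative to the boundary, by surgery on a framed link $d_1,\dots,d_k$ whose components are null-homologous and whose linking matrix is $-I$.\\
(b) The manifold $N$ is Seifert fibred over a disk, with two marked fibres of orders $p$ and $p(q+1)$ and no other exceptional fibres. The fibre on $\partial N$ is $-\mu+p\lambda$.
\end{lemma}

\begin{proof}
(a) View $S^1\times D^2$ as the exterior of an unknot $P$. Then $P\cup Q$ is the torus link $T_{2,-2p}$, whose components are interchangeable. So $Q$ is an unknot, $P$ is the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^{-1}$ with axis $Q$, and $N$ is the exterior of $P$ in $S^3_r(Q)=L$.

Let $P_0$ be the curve $p\mu_Q+q\lambda_Q$ on the boundary of a neighbourhood of $Q$. It bounds a disk in the surgery solid torus, so its exterior in $L$ is the connected sum of a solid torus with $L$. In $S^3$ it is the closure of the positive braid $(\sigma_1\cdots\sigma_{p-1})^q$ with axis $Q$.

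Starting at a point on the outermost strand, change crossings of this closed braid to make its diagram descending, or to make it ascending. In either case the height is monotone apart from one outer vertical segment. Straightening the radial coordinate then gives a helix closed up by that segment. The two choices give the closures of $(\sigma_1\cdots\sigma_{p-1})^{\pm1}$, one of each sign. So $P$ is obtained from $P_0$, in the complement of $Q$, by changing positive crossings. Let the $d_j$ be the crossing circles. They are null-homologous in the complement of $P_0\cup Q$, and have linking matrix $-I$.

It remains to identify the meridian of the solid torus summand. Surgery on the $d_j$ does not change which boundary slope is null-homologous. In the homology of the cable space we have $\mu=p\mu_Q$ and $\lambda_Q=p\lambda$, so the relation $p\mu_Q+q\lambda_Q=0$ reads $\mu+n\lambda=0$.

(b) The cable space is Seifert fibred over an annulus, with one marked fibre of order $p$. Its fibres on the two boundary tori are $-\mu+p\lambda$ and $-p\mu_Q+\lambda_Q$. The latter has distance $p(q+1)$ from the surgery slope.
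\end{proof}

\section{Construction of the knots}\label{sec:knots}

Let $C=T_{a,b}$ be a positive torus knot, with $a,b\ge3$. Its size will matter only in Section \ref{sec:inst}. Set
$$\Sigma=S^3_{1/n}(C),\qquad Y=S^3_r(C_{p,-1}).$$
The construction rests on the following proposition.

\begin{proposition}\label{prop:B}
There is a knot $B$ with the following two properties.\\
(a) The manifold $X_{1/n}(B)$ embeds in $\#n\cp$, and $S^3_{1/n}(B)$ bounds an integral homology ball.\\
(b) There is a negative-definite cobordism $U$ from $S^3\sqcup\Sigma$ to $S^3$, with $H_1(U)=0$, which contains an annulus from $B$ to $C$ that has intersection number zero with every class in $H_2(U)$.
\end{proposition}

We define $K_r=B_{p,-1}$, and deduce two further statements.

\begin{proposition}\label{prop:upper}
The knot $K_r$ satisfies parts (b) and (c) of Theorem \ref{thm:main}. Moreover $X_p(K_r)$ embeds in $\#n\cp$.
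\end{proposition}

\begin{proposition}\label{prop:reduce}
If $m(K_r)<r$, then there is a connected negative-definite cobordism $V$ from $\Sigma$ to $Y$ such that $\pi_1(Y)\to\pi_1(V)$ is trivial.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:B}]
We have $1/n=[1,2,\dots,2]^-$, with $n-1$ twos. Thus $X_{1/n}(C)$ is given by $C$, with framing $1$, and a chain of unknots $u_2,\dots,u_n$, with framing $2$. Let $C'$ be a close $1$-framed push-off of $C$, and give it framing $1$. If $n>1$, then $u_2$ is a meridian of both $C$ and $C'$. Sliding $C'$ over $C$ turns it into a split $0$-framed unknot. Hence surgery on
\begin{equation}\label{eq:link0}
C\cup C'\cup u_2\cup\dots\cup u_n
\end{equation}
gives $\Sigma\#(S^1\times S^2)$.

Since $C'$ is a positive torus knot, it can be turned into an unknot $u_1$ by changing positive crossings. Choose the crossing disks to miss $C$, and to miss a small ball containing $u_2,\dots,u_n$. This gives a framed link
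\begin{equation}\label{eq:link1}
C\cup u_1\cup u_2\cup\dots\cup u_n,
\end{equation}
in which $u_1,\dots,u_n$ is a chain of unknots with framings $1,2,\dots,2$. Blow down $u_1,\dots,u_n$ in that order, and let $J$ be the image of $C$. The links \eqref{eq:link0} and \eqref{eq:link1} have the same linking matrix, which is singular. So $J$ has framing $0$, and surgery on \eqref{eq:link1} gives $S^3_0(J)$. Writing $-J$ for the reversed mirror image of $J$, we define
$$B=C\#-J.$$

(a) In \eqref{eq:link1}, tie $-J$ into $C$ inside a small ball. Without $u_1$, the resulting link describes $X_{1/n}(B)$. With $u_1$, the same blow-downs show that it describes the connected sum of $\#n\cp$ with the trace of $0$-surgery on $J\#-J$. That trace embeds in $S^4$, because $J\#-J$ is slice. Therefore $X_{1/n}(B)$ embeds in $\#n\cp$. It has second Betti number $n$ and its boundary is a homology sphere, so its complement is a homology ball. (Compare the way slice knots are used to build homology balls in \cite{al}.)

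(b) We first build a cobordism $U_0$ from $\Sigma$ to $S^3$, in three steps.
\begin{itemize}
\item Attach a one-handle to $\Sigma\times I$. The new boundary is surgery on \eqref{eq:link0}.
\item Attach $(-1)$-framed two-handles along the crossing circles. The new boundary is $S^3_0(J)$.
\item Attach a two-handle undoing the $0$-surgery. The new boundary is $S^3$, and the cocore $\Delta$ of this handle is a disk bounded by $J$.
\end{itemize}
The crossing circles are null-homologous and have linking matrix $-I$. The last handle is attached along a generator of the first homology, which is $\zz$ at that stage. Thus $H_1(U_0)=0$, and $H_2(U_0)$ is generated by the handles of the second step and has form $-I$. These generators are disjoint from $\Delta$.

Take the boundary connected sum of $(S^3\times I,B\times I)$ and $(U_0,\Delta)$ at their outgoing ends. This gives an annulus from $B$ to $B\#J=C\#-J\#J$. Follow it with a concordance from that knot to $C$.
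\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The lens space $L$ bounds a simply connected negative-definite plumbing, which is a ball if $p=1$. By Proposition \ref{prop:B}(a), the manifold $S^3_{1/n}(B)\#L=M_B\cup(N_0\#L)$ bounds a negative-definite manifold with $H_1=0$. Attach two-handles along the link of Lemma \ref{lem:N}(a). The result is again negative-definite with $H_1=0$, and its boundary is $M_B\cup N=S^3_r(K_r)$. If $p=1$ then $K_r=B$, and the surgery bounds a homology ball. This proves Theorem \ref{thm:main}(b).

By handle slides, $X_{1/n}(B)$ is also obtained by attaching $1$-framed handles along $n$ parallel copies of $B$ with linking numbers zero. Joining $p\le n$ of these copies by $p-1$ half-twisted bands gives $K_r$. So $X_p(K_r)$ embeds in $X_{1/n}(B)\subset\#n\cp$, and its second homology is generated by a sum of $p$ orthogonal classes of square one. Equivalently, $K_r$ bounds a disk of class $(1,\dots,1,0,\dots,0)$ in punctured $\#n\cpbar$.

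A knot bounding a disk of class $(x_1,\dots,x_n)$ in that manifold satisfies $2\nu^+\le\sum x_i^2-\sum|x_i|$ \cite[Section 3.2]{qin}. Hence $\nu^+(K_r)=0$. The statement about correction terms follows from the surgery formula of Ni and Wu \cite{nw}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Choose a large $t$ such that $s=s(t)$ satisfies $m(K_r)<s<r$. Because the annulus in $U$ has zero intersection with $H_2(U)$, the first homology of its exterior is infinite cyclic, generated by the meridian. So the Seifert framings at its two ends agree. We may therefore cable it, obtaining an annulus from $K_r$ to $C_{p,-1}$ with the same properties.

Perform $s$ surgery along the cabled annulus. Since $s\ne0$, the rational second homology of the result is carried by the exterior of the annulus, which lies in $U$. We obtain a negative-definite cobordism from $S^3_s(K_r)\sqcup\Sigma$ to $S^3_s(C_{p,-1})$.

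Cap off $S^3_s(K_r)$ with a negative-definite manifold. To the outgoing end attach the cobordism $-Z_t$ for the knot $C_{p,-1}$. By Lemma \ref{lem:Z} this is simply connected and negative-definite, and it ends at $Y$.
\end{proof}

\section{Cables of torus knots}\label{sec:inst}

In this section we prove the following obstruction, and then complete the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}.

\begin{proposition}\label{prop:obstr}
Fix $p$ and $q$. If $ab$ is sufficiently large, then there is no connected negative-definite cobordism $V$ from $\Sigma$ to $Y$ such that $\pi_1(Y)\to\pi_1(V)$ is trivial.
\end{proposition}

We use the conventions of \cite{hk} for $SO(3)$ connections. The \emph{energy} of an instanton is its Pontryagin charge. A flat connection $\alpha$ on a three-manifold has a Chern--Simons invariant $\cs(\alpha)\in\rr/\zz$ and an Atiyah--Patodi--Singer invariant $\rho(\alpha)$. We write $h(\alpha)$ for the dimension of its twisted $H^0$, and call $\alpha$ \emph{nondegenerate} if its twisted $H^1$ vanishes. The energy of an instanton on a cylinder is congruent modulo $\zz$ to the difference of the Chern--Simons invariants of its limits.

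Let $W$ be connected with $b_1=0$, with boundary components rational homology spheres $Y_i$ carrying nondegenerate flat connections $\alpha_i$. Attach cylindrical ends, and consider the moduli space of instantons of energy $\kappa$ with limits $\alpha_i$. We need two facts about it.
\begin{itemize}
\item[(I)] Its expected dimension is
$$2\kappa-3(1+b_2^+(W))+\tfrac12\sum_i\bigl(3-h(\alpha_i)-\rho(\alpha_i)\bigr)$$
\cite[Proposition 2.6]{hk}.
\item[(II)] Suppose $\kappa<4$. Every sequence in it has a subsequence converging to an instanton on $W$ together with a chain, possibly empty, of non-flat instantons on each $\rr\times Y_i$. The flat limits match up, the chain on $Y_i$ ends at $\alpha_i$, and the energies add up to $\kappa$. If all the chains are empty, then the subsequence converges in the moduli space. See \cite[Theorem 6.3.3]{mmr} and the proof of \cite[Proposition 2.9]{hk}.
\end{itemize}
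Neither fact uses the standing assumption $H^1(W;\zz/2)=0$ of \cite{hk}. We cannot make that assumption, so we will count reducible connections with signs.

The first lemma is a variant of a standard estimate; compare \cite{fs2,fur,hk}.

\begin{lemma}\label{lem:denom}
Let $Z$ be a rational homology sphere, Seifert fibred over $S^2$ with three marked fibres of orders $a_1,a_2,a_3\ge1$ and no other exceptional fibres. For every flat $SO(3)$ connection $\beta$ on $Z$, either $|H_1(Z)|\cs(\beta)=0$ or $4a_1a_2a_3\cs(\beta)=0$. If $Z$ is an integral homology sphere, then $a_1a_2a_3\cs(\beta)=0$.
\end{lemma}

\begin{proof}
If the holonomy group has finite order $j$, then $j\cs(\beta)=0$, as one sees by passing to the corresponding cover.

Suppose that the regular fibre has trivial holonomy. Then $\beta$ extends flatly over the mapping cylinder of the fibration, with neighbourhoods of the marked points removed. The other boundary components are lens spaces of orders $a_i$, so $a_1a_2a_3\cs(\beta)=0$.

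Otherwise the holonomy group centralises a nontrivial rotation, so it lies in $O(2)$. This cannot happen if $H_1(Z)=0$. If it lies in $SO(2)$, its order divides $|H_1(Z)|$. If not, the fibre has holonomy $-1\in O(2)$. The image in $O(2)/\{\pm1\}$ is then generated by elements $x_1,x_2,x_3$ with $x_i^{a_i}=x_1x_2x_3=1$. Two of these are reflections and the third, say $x_i$, is a rotation. So the order of the holonomy group divides $4a_i$.
\end{proof}

Set
$$c=abn-1,\qquad \kappa=\frac1{abc}.$$
Recall that $\Sigma=M_C\cup N_0$ and $Y=M_C\cup N$. The manifold $-\Sigma$ is the Brieskorn sphere $\Sigma(a,b,c)$. The regular fibre of $M_C$ is the curve $f=ab\mu+\lambda$ on $\partial M_C$, and Dehn filling along it gives $M_C(f)=L_a\#L_b$, a sum of lens spaces of orders $a$ and $b$ \cite{moser}. The filling $N_0(f)$ is a lens space $L_c$ of order $c$.

Attach a two-handle to $Y\times I$ along $f$, with the framing given by the torus $\partial M_C$. The new boundary is $L_a\#L_b\#N(f)$. Attaching two three-handles along the summing spheres gives a cobordism
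$$H\colon Y\longrightarrow L_a\sqcup L_b\sqcup N(f).$$
The same construction applied to $\Sigma$ gives a cobordism $H_0$ from $\Sigma$ to $L_a\sqcup L_b\sqcup L_c$. This is the mapping cylinder of the Seifert fibration of $\Sigma$, with neighbourhoods of its singular points removed.

Curves in $M_C$ are null-homologous in both $Y$ and $\Sigma$. In both manifolds their linking numbers are given by
\begin{equation}\label{eq:lk}
\lk(\gamma,\gamma')=\lk_{S^3}(\gamma,\gamma')-n\lk_{S^3}(\gamma,C)\lk_{S^3}(\gamma',C).
\end{equation}
In particular the two-handle has framing $ab-n(ab)^2=-abc$. So $H_2(H)$ is generated by a class $S$ with $S^2=-abc$. Let $e\in H^2(H,Y)\cong\zz$ be the generator with $e(S)=1$; then $e^2=-\kappa$. The same statements hold for $H_0$.

Write $E_x$ for the complex line bundle with first Chern class $x$. On the outgoing boundary of $H$ or $H_0$, the bundle $E_e$ carries a flat connection. Up to an overall choice of sign, its holonomy on a curve $\gamma$ disjoint from $f$ is
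\begin{equation}\label{eq:hol}
\chi(\gamma)=\exp\bigl(2\pi i\lk(\gamma,f)/abc\bigr).
\end{equation}
Let $\alpha_a,\alpha_b,\alpha_c,\alpha_N$ be the resulting flat connections on $E_e\oplus\rr$ over $L_a,L_b,L_c,N(f)$. By \eqref{eq:lk}, the connections $\alpha_a$ and $\alpha_b$ are the same for $H$ as for $H_0$. The exceptional fibre of $M_C$ of order $a$ has linking number $-bc$ with $f$, so $\alpha_a$ is nontrivial. Similarly $\alpha_b$ is nontrivial. Flat connections on lens spaces are nondegenerate, since the fundamental groups are finite.

The next lemma says that the end $N(f)$ contributes to (I) exactly as the lens space $L_c$ does.

\begin{lemma}\label{lem:rho}
We have $|H_1(N(f))|=pc$ and $\cs(\alpha_N)=\pm n/c$. If $ab$ is sufficiently large, then $\alpha_N$ is nondegenerate, $h(\alpha_N)=h(\alpha_c)$ and $\rho(\alpha_N)=\rho(\alpha_c)$.
\end{lemma}

\begin{proof}
Each of $N_0\#L$ and $N$ has first Betti number one, and its first homology admits a unique homomorphism $\phi$ to $\zz$ with $\phi(\lambda)=1$. A copy of $\lambda$ pushed into either of $N_0$ and $N$ has linking number $ab$ with $f$. So by \eqref{eq:hol}, the holonomy on $L_c$ and on $N(f)$ is
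$$\chi=\omega^\phi,\qquad \omega=e^{2\pi i/c}.$$
In particular $h(\alpha_N)=h(\alpha_c)=1$.

Let $G$ be the cobordism from $L_c\#L$ to $N(f)$ given by attaching handles along the link $d_1,\dots,d_k$ of Lemma \ref{lem:N}(a). Its intersection form is $-I$, and $|H_1(N(f))|=|H_1(L_c\#L)|=pc$. Since $\phi(d_j)=0$, the character $\chi$ extends over $G$. It is trivial on the summand $L$. Hence $\cs(\alpha_N)=\cs(\alpha_c)$.

Write $\cs(\alpha_c)=w/c$. The bundle $E_e\oplus\rr$ on $H_0$ has charge $1/abc$ and is trivial on $\Sigma$. Thus
$$\cs(\alpha_a)+\cs(\alpha_b)+\frac wc\equiv\pm\frac1{abc}\pmod\zz .$$
The first two terms have denominators $a$ and $b$, so $abw\equiv\pm1\pmod c$. Since $abn\equiv1\pmod c$, we get $w\equiv\pm n\pmod c$.

The infinite cyclic cover of $N_0\#L$ defined by $\phi$ is a connected sum of $\rr\times D^2$ with copies of $L$, so it is rationally acyclic. The framed lifts of the $d_j$ therefore have an equivariant linking matrix $\Lambda(z)$, with entries in $\qq[z^{\pm1}]$. This matrix depends only on $p$ and $q$, and $\Lambda(1)=-I$. So the Hermitian matrix $\Lambda(\omega)$ is negative-definite once $ab$, and hence $c$, is large.

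The $\chi$-twisted homology of $L_c\#L$ vanishes, and $\Lambda(\omega)$ is the twisted intersection form of $G$. Because this form is nonsingular, the twisted homology of $N(f)$ vanishes as well. Thus $\alpha_N$ is nondegenerate. The twisted and untwisted signatures of $G$ both equal $-k$. By the signature theorem of \cite{aps}, the $\rho$-invariants at the two ends of $G$ agree. Finally, $\rho$ is additive under connected sum and vanishes for the trivial connection on $L$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose $ab$ is sufficiently large. A non-flat instanton of finite energy on $\rr\times\Sigma$ has energy at least $\kappa$. One on $\rr\times L_a$ or $\rr\times L_b$ has energy greater than $\kappa$. So does one on $\rr\times N(f)$ having $\alpha_N$ as a limit.
\end{lemma}

\begin{proof}
The statement for $\Sigma$ follows from Lemma \ref{lem:denom}. On $L_a$ and $L_b$ the energies are at least $1/a$ and $1/b$.

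Put $\ell=abp+1$, which is the distance between $f$ and $-\mu+p\lambda$. By Lemma \ref{lem:N}(b), $N(f)$ is Seifert fibred with marked fibres of orders $p$, $p(q+1)$ and $\ell$. Put $k_0=4p^2(q+1)$. By Lemma \ref{lem:denom}, the Chern--Simons invariant of the other limit lies in $\frac1{pc}\zz$ or in $\frac1{k_0\ell}\zz$.

In the first case, the energy is a positive multiple of $1/pc$, because $\cs(\alpha_N)=\pm n/c$. This exceeds $\kappa$ when $ab>p$.

In the second case, we use the identity
$$\frac nc=\frac p\ell+\frac{n+p}{c\ell}.$$
Here $p/\ell\in\frac1{k_0\ell}\zz$. So when $c\ge2k_0(n+p)$, the distance from $\pm n/c$ to $\frac1{k_0\ell}\zz$ is exactly $(n+p)/c\ell$. This exceeds $\kappa$, because $ab(n+p)>abp+1=\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstr}]
Take $ab$ large enough for Lemmas \ref{lem:rho} and \ref{lem:gap}, and suppose that $V$ exists. We may assume $b_1(V)=0$. Then $W=V\cup_YH$ is negative-definite, has $b_1=0$, and has boundary
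$$-\Sigma\sqcup L_a\sqcup L_b\sqcup N(f).$$
The map $\pi_1(Y)\to\pi_1(H)$ is onto, so
\begin{equation}\label{eq:dies}
\pi_1(H)\to\pi_1(W)\quad\text{is trivial.}
\end{equation}

Extend $e$ by zero over $V$, and fix a connection on the determinant of the rank two bundle $\EE=E_e\oplus\cc$. Consider connections on $\EE$ with this determinant, whose adjoint connections have charge $\kappa$ and are asymptotic to the trivial connection on $\Sigma$ and to $\alpha_a,\alpha_b,\alpha_N$ on the other ends. On each end we fix the reducible lift of the limit given by the splitting $E_e\oplus\cc$. Let $\MM$ be the space of those connections whose adjoint connection is anti-self-dual, modulo gauge transformations of determinant one.

\smallskip
\emph{Dimension.} By (I) and Lemma \ref{lem:rho}, $\MM$ has the same expected dimension as the corresponding moduli space on $H_0$. That number is the Fintushel--Stern invariant $R(a,b,abn-1)$, which equals $1$ \cite{fs1,nz}.

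\smallskip
\emph{Compactness.} Apply (II) to a sequence in $\MM$. By Lemma \ref{lem:gap}, the chains on $L_a$, $L_b$ and $N(f)$ are empty. If the chain on $\Sigma$ is nonempty, then it carries all of the energy $\kappa$. The limiting connection on $W$ is then flat, and restricts to the nontrivial connection $\alpha_a$ on $L_a\subset H$. This contradicts \eqref{eq:dies}. So all chains are empty, and $\MM$ is compact.

\smallskip
\emph{Reducibles.} A reducible point of $\MM$ gives a splitting $\EE=E'\oplus E''$. The class $e'=c_1(E')-c_1(E'')$ has the form $e+2t$, with $t=-c_1(E'')$, and satisfies $(e')^2=-\kappa$. The decomposition
$$H^2(W;\rr)=H^2(V;\rr)\oplus\rr e$$
is orthogonal and negative-definite, and $e'(S)$ is odd. It follows that $e'=\pm e$ over $\rr$. Order the summands so that the sign is positive. Then $t$ belongs to the torsion subgroup $T$ of $H^2(W;\zz)$.

Conversely, let $t\in T$. The bundle $E_t$ has a unique flat connection. Its holonomy is trivial on $\Sigma$, and on $H$ by \eqref{eq:dies}. So twisting the abelian instanton on $E_e\oplus\cc$ gives a connection $A_t$ on
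$$(E_e\otimes E_t)\oplus E_t^{-1}$$
with the same determinant, limits and charge. These data determine the bundle relative to the ends, so $A_t\in\MM$. Since $b_1(W)=0$, the reducible points are exactly the $A_t$, one for each $t\in T$. Each has stabiliser $U(1)$.

\smallskip
\emph{Orientations.} At $A_t$ the operator $D_A=d_A^*+d_A^+$ splits into a real diagonal part, which does not depend on $t$, and a complex off-diagonal part. Fix an orientation of the determinant line of the real part. Together with the complex orientation of the other part, this gives an orientation $o_t$ of $\det D_{A_t}$.

For a closed four-manifold, Donaldson proved that $\det D_A$ is orientable over the space of connections modulo determinant one gauge transformations. He also proved that the orientations defined in this way by splittings with classes $x$ and $x+2t$ differ by $(-1)^{t^2}$. See \cite{d2} and \cite[Section 7.1.6]{dk}.

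We reduce to this case by capping off the ends. Since $\Omega_3(\cc\mathrm P^\infty)=0$, each boundary component of $W$ can be capped by a four-manifold over which $E_e$ extends. Fix a reducible connection on each cap that agrees with the given limit near its boundary. For connections framed at the ends, linear gluing identifies the determinant line on the closed manifold with $\det D_A$ tensored with a fixed line \cite[Sections 3.3 and 5.4]{d3}. At a reducible connection, this identification respects the splitting and the complex structure. Each $E_t$ extends flatly over the caps, so its Chern class on the closed manifold is torsion and has square zero. Finally, the stabilisers of the limits are connected, so forgetting the framings does not affect orientations. We conclude that $\det D_A$ is orientable, and that all the $o_t$ extend to the same orientation.

\smallskip
\emph{The count.} Since $b_1(W)=b_2^+(W)=0$, the diagonal part of the deformation complex at $A_t$ has cohomology only in degree zero. Near $A_t$, the space $\MM$ is therefore the quotient by $U(1)$ of the zero set of an equivariant map $\cc^{j+1}\to\cc^j$, for some $j\ge0$. A small local perturbation makes the derivative of this map onto. A neighbourhood of $A_t$ is then a ray $\cc/U(1)$. Whether $o_t$ points into or out of this ray is determined by the complex orientation and by the fixed orientation of the real part, so it does not depend on $t$.

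Since $\MM$ is compact, a further small perturbation away from the reducibles makes the irreducible part regular and preserves compactness \cite[Section 4.3.6]{dk}. The result is a compact oriented one-manifold whose boundary consists of $|T|\ge1$ points, all with the same sign. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $r=p/q$, choose coprime $a,b\ge3$ for which Proposition \ref{prop:obstr} holds, and construct $K_r$ from $C=T_{a,b}$. Propositions \ref{prop:reduce} and \ref{prop:obstr} give $m(K_r)\ge r$. Proposition \ref{prop:upper} gives (b) and (c), and in particular shows that $S^3_r(K_r)$ bounds a negative-definite manifold. All larger surgeries then do so too, by \cite[Theorem 1(b)]{os}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Apply Theorems \ref{thm:main} and \ref{thm:pi1} to $K_{1/n}$.

(b) The unknot has slicing degree zero. For an integer $p\ge1$, the knot $K_p$ has slicing degree at most $p$, by Proposition \ref{prop:upper}. Suppose the trace of $k$-surgery on $K_p$ embeds in a connected sum of copies of $\cp$. If $k>0$, the complement with reversed orientation is a negative-definite filling of $S^3_k(K_p)$, so $k\ge m(K_p)=p$. If $k=0$, two positive blow-ups give an embedding of $X_{1/2}(K_p)$ in such a sum. Then $m(K_p)\le1/2$, which is false.
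\end{proof}

\end{document}
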